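\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{The fermionic Lusztig conjecture for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give cancellation-free formulas for the Betti numbers of the quiver varieties of an arbitrary finite quiver, and for the decomposition of their generating function into irreducible characters. The multiplicities count those terms of the fermionic form that can be erased by a burning algorithm. In type ADE every term can be erased, and the result is Lusztig's conjecture.
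\end{abstract}
\maketitle

\section{Introduction}

Let $(\Ga,I)$ be a finite quiver. Loops are excluded until Section~\ref{sec:loops}. Denote by $\mathfrak g$ the associated symmetric Kac--Moody algebra \cite{Kac}, by $\al_i$ its simple roots, by $Q$ and $P$ its root and weight lattices, and by $L(\la)$ and $M(\la)$ the irreducible and Verma modules. Using the invariant form, we put $c_{ij}=(\al_i,\al_j)$, $T(\al)=\frac12(\al,\al)$ and $\nu_i=(\nu,\al_i)$. For $\al=\sum\al^i\al_i\in Q_+$ and $\nu\in P$, let
\[
[\nu,\al]=\prod_{i\in I}\prod_{k=1}^{\al^i}\frac{1-q^{\nu_i+k}}{1-q^k},\qquad
[\infty,\al]=\prod_{i\in I}\prod_{k=1}^{\al^i}\frac1{1-q^k}.
\]
A multipartition is a sequence $\tau=(\tau_k)_{k\ge1}$ in $Q$, eventually zero, with $\tau_k-\tau_{k+1}\in Q_+$. We write $|\tau|=\sum\tau_k$.

Let $\pi=(\pi_k)_{k\ge1}$ be a sequence in $P$, eventually zero, with $\pi_k-\pi_{k+1}\in P_+$, and let $|\pi|=\sum\pi_k$. The unrestricted fermionic form of \cite{HKOTY}, written as in \cite[Section 2]{Moz}, is
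\begin{equation}\label{eq:n}
n(\pi,\la,q)=\sum_{|\tau|=|\pi|-\la}\ \prod_{k\ge1}q^{T(\tau_k)-(\pi_k,\tau_k)}
\Big[\sum_{l\le k}(\pi_l-\tau_l),\ \tau_k-\tau_{k+1}\Big].
\end{equation}
The fermionic form $m(\pi,\la,q)$ is the part of this sum in which $\sum_{l\le k}(\pi_l-\tau_l)\in P_+$ for every $k$. A weight $\nu\in P_+$ is identified with the sequence $(\nu,0,0,\dots)$.

Let $\cM(\al,\nu)$ be Nakajima's quiver variety \cite{Nak98}. When nonempty, it is smooth of dimension $2d(\al,\nu)$, where $d(\al,\nu)=(\nu,\al)-T(\al)$. Put
\[
P(\cM,q)=\sum_k\dim H^k_c(\cM,\mathbb C)\,q^{k/2},\qquad
\chi(\nu,q)=\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\cM(\al,\nu),q)\,e^{\nu-\al}.
\]
For $\Ga$ of type ADE, Lusztig \cite{Lus} conjectured that
\begin{equation}\label{eq:lusztig}
\chi(\nu,q)=\sum_{\la\in P_+}m(\nu,\la,q^{-1})\ch L(\la).
\end{equation}
Mozgovoy \cite[Theorem 1.1]{Moz} proved the variant with $n$ and $M(\la)$ in place of $m$ and $L(\la)$. The conjecture itself was established by Kodera and Naoi \cite{KN}. It also follows from \cite{Moz} and the equality $m=n$, proved in type ADE by Di Francesco and Kedem \cite{DFK}; Lin \cite{Lin1,Lin2} extended that equality to the non-simply-laced and twisted forms.

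Outside type ADE, formula \eqref{eq:lusztig} is false for every $\nu$ (Corollary~\ref{crl:dynkin}). The Betti numbers can still be computed, by Hausel's formula \cite{Hau}, its fermionic version \cite[Theorem 1.2]{Moz}, or Nakajima's recursive algorithm \cite{Nak04}. These involve division or subtraction, and we know of no earlier positive formula valid for all quivers. We show that \eqref{eq:lusztig} becomes true in general once certain explicitly described terms of $m$ are discarded.

A \emph{string} is a pair $(k,u)$ consisting of a \emph{length} $k\ge1$ and a \emph{label} $u\in\ZZ$. A \emph{configuration} $R=(R_i)_{i\in I}$ is a family of finite multisets of strings. Its shape is the multipartition $\tau$ for which $\tau_k^i$ is the number of strings of length at least $k$ in $R_i$. We put
\[
|R|=|\tau|,\qquad \deg R=-\sum_{k\ge1}T(\tau_k)-(\text{the sum of all labels of }R).
\]
The \emph{colabel} of $(k,u)\in R_i$ is $-(\tau_1+\dots+\tau_k,\al_i)-u$. Let $\RC(\nu,\la)$ be the set of configurations with $|R|=\nu-\la$, with all colabels nonnegative, and with all labels in $R_i$ at least $-\nu_i$. Up to a shift of labels these are the rigged configurations of Kerov, Kirillov and Reshetikhin \cite{KKR}, and (see Section~\ref{sec:colabels})
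\begin{equation}\label{eq:mRC}
m(\nu,\la,q)=\sum_{R\in\RC(\nu,\la)}q^{-\deg R}.
\end{equation}

Suppose that $R_i$ contains a negative label. Among its strings with the smallest label choose a shortest one, say $(\ell,u)$. Define $e_iR$ by two operations:
\begin{enumerate}
\item replace the chosen string by $(\ell-1,u+1)$, or delete it if $\ell=1$;
\item for all $j\in I$, including $j=i$, add $c_{ij}$ to the label of every other string of $R_j$ of length at least $\ell$.
\end{enumerate}
We call $R$ \emph{burnable} if some sequence of operators $e_i$ takes it to the empty configuration. The order of the operators turns out to be irrelevant, so this is decided in at most $\sum_i|R|^i$ steps. Define
\[
m^\circ(\nu,\la,q)=\sum_{R\in\RC(\nu,\la)\text{ burnable}}q^{-\deg R}.
\]

\begin{thr}[Fermionic Lusztig formula]\label{thr:1}
For every quiver $\Ga$ without loops and every $\nu\in P_+$,
\[
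\chi(\nu,q)=\sum_{\la\in P_+}m^\circ(\nu,\la,q^{-1})\ch L(\la).
\]
\end{thr}

In type ADE we have $m^\circ=m$. In affine type $m^\circ$ has a closed form, in which each $q$-binomial factor of $m$ is replaced by a difference of two (Corollary~\ref{crl:affine}). We deduce Theorem~\ref{thr:1} from a rule for the Betti numbers themselves.

\begin{thr}\label{thr:2}
For all $\al\in Q_+$ and $\nu\in P_+$,
\[
q^{-d(\al,\nu)}P(\cM(\al,\nu),q)=\sum_Rq^{\deg R},
\]
where $R$ runs over the burnable configurations with $|R|=\al$ such that, for every $i$, all labels in $R_i$ are at least $-\nu_i$.
\end{thr}

Both theorems extend to quivers with loops (Theorem~\ref{thr:loops}). If all $\al^i=1$, our algorithm is Dhar's burning algorithm \cite{Dhar}, and the shifted labels $u+\nu_i$ form a parking function of the framed graph \cite{PS}. In that case Theorem~\ref{thr:2} is known by \cite{HS} and \cite{Mer}. The method also proves the equality $m=n$, conjectured for finite type in \cite{HKOTY,HKOTT}, for all symmetric Kac--Moody algebras.

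\begin{thr}\label{thr:3}
For every quiver without loops and every $\pi$ as above,
\[
\sum_{\mu\in P}n(\pi,\mu,q)\ch M(\mu)=\sum_{\la\in P_+}m(\pi,\la,q)\ch L(\la).
\]
In particular $n(\pi,w(\la+\rho)-\rho,q)=(-1)^{l(w)}m(\pi,\la,q)$ for $\la\in P_+$ and $w$ in the Weyl group.
\end{thr}

The operators $e_i$ are not new. They were introduced by Schilling \cite{Sch}, and Salisbury and Scrimshaw \cite{SS1,SS2,SS3} used them to realize the crystal $B(\infty)$ and its $*$-involution. In \cite{SS3} they also suggested a link between that involution and the bijection of \cite{KKR}, whose uniform version in finite type is due to Scrimshaw \cite{Scr}. The new step here is to let the $e_i$ act on \emph{all} configurations, where they are not injective. We prove that all connected components of the resulting graph are isomorphic. This carries out the division in Hausel's formula bijectively. The proof adapts Stembridge's local characterization of crystals \cite{Ste}.

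Section~\ref{sec:operators} describes the preimages under $e_i$, and Section~\ref{sec:burning} proves that the components are isomorphic. Section~\ref{sec:betti} derives Theorem~\ref{thr:2} and its consequences for Kac polynomials. Section~\ref{sec:colabels} studies the symmetry between labels and colabels, which is used in Section~\ref{sec:lusztig} to prove Theorems~\ref{thr:1} and~\ref{thr:3}. Loops are treated in Section~\ref{sec:loops}.

\section{Rigged configurations}\label{sec:operators}

Let $\ep_i(R)$ be the least integer $s\ge0$ such that all labels in $R_i$ are at least $-s$. Thus $e_iR$ is defined exactly when $\ep_i(R)>0$. We write $\ep(R)\le\nu$ if $\ep_i(R)\le\nu_i$ for all $i$, and call $R$ \emph{reduced} if $\ep(R)=0$. Equal strings are interchangeable, so ties in the choice of a string may be broken at will.

\begin{lmm}\label{lmm:f}
We have $\ep_i(e_iR)<\ep_i(R)$. For every configuration $S$ and every $s>\ep_i(S)$ there is a unique configuration $R=f_{i,s}S$ with $\ep_i(R)=s$ and $e_iR=S$. It satisfies $|R|=|S|+\al_i$ and
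\begin{equation}\label{eq:deg}
\deg R-\deg S=\begin{cases}0,&s=\ep_i(S)+1,\\ s-1,&s>\ep_i(S)+1.\end{cases}
\end{equation}
The string chosen by $e_i$ in $R$ has length $\ell$, where $\ell-1$ is the greatest length of a string with label $1-s$ in $S_i$, or $0$ if there is no such string.
\end{lmm}

\begin{proof}
Let $\ep_i(R)=s>0$, let $e_i$ choose $(\ell,-s)$, and let $S=e_iR$. In $S_i$ the other strings have labels at least $1-s$ if they are shorter than $\ell$, and at least $2-s$ otherwise. Hence $\ep_i(S)<s$. If $\ell>1$, the shortened string is a longest one with label $1-s$. If $\ell=1$, no string of $S_i$ has that label. This determines $\ell$, and then $R$, from $S$ and $s$.

Conversely, given $S$ and $s>\ep_i(S)$, define $\ell$ as in the statement and undo the two operations. In the result, the strings of $R_i$ shorter than $\ell$ have labels at least $1-s$ and the others have labels at least $-s$. So $\ep_i(R)=s$ and $e_iR=S$.

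On passing from $R$ to $S$, the sum $\sum T(\tau_k)$ drops by $(\tau_\ell,\al_i)-1$. The labels of the strings not chosen grow in total by $(\tau_\ell,\al_i)-2$. The chosen string adds $1$ to the sum of labels if $\ell>1$, and $s$ if $\ell=1$. So $\deg R-\deg S$ is $0$ for $\ell>1$ and $s-1$ for $\ell=1$. Finally, $s>\ep_i(S)+1$ forces $\ell=1$, while $\ell=1$ and $s=\ep_i(S)+1$ force $s=1$.
\end{proof}

We write $f_iS=f_{i,\ep_i(S)+1}S$; this is the usual crystal operator of \cite{Sch,SS1}. Let $\cB$ be the set of burnable configurations. It consists of the configurations obtained from $\emptyset$ by the operators $f_{i,s}$. By \eqref{eq:deg} the degree is nonnegative on $\cB$, and the degree zero part $\cB_0$ consists of the configurations obtained from $\emptyset$ by the operators $f_i$.

\section{Combinatorics of burning}\label{sec:burning}

We record an application of $e_i$ to a configuration with $\ep_i=s$ by the letter $i_s$. A sequence of operators applied to $R$ then gives a word, read from left to right, which we call a \emph{trace} of $R$. By Lemma~\ref{lmm:f}, $R$ can be recovered from a trace and the configuration to which it leads. Write $R\sim R'$ if $R$ and $R'$ have the same traces. In that case $\ep(R)=\ep(R')$, and $e_iR\sim e_iR'$ whenever these are defined. All reduced configurations are equivalent to each other.

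If $c_{ij}=0$, then $e_i$ does not affect $R_j$, and $e_i$ commutes with $e_j$. The next lemma deals with a simple edge.

\begin{lmm}\label{lmm:local}
Let $c_{ij}=-1$, $s=\ep_i(R)>0$ and $t=\ep_j(R)>0$. Let $l$ be the length of the longest initial segment of $i_sj_{t+1}j_ti_s$ that is a trace of $R$. Then the two words in row $l$ of the following table are traces of $R$ and lead to the same configuration.
\[
\begin{array}{c|ll}
l=1& i_sj_t & j_ti_{s+1}\\
l=2& i_sj_{t+1} & j_ti_{s+1}\\
l=3& i_sj_{t+1} & j_ti_s\\
l=4& i_sj_{t+1}j_ti_s\quad & j_ti_{s+1}i_sj_t
\end{array}
\]
\end{lmm}

\begin{proof}
Let $A=(a,-s)\in R_i$ and $B=(b,-t)\in R_j$ be the strings chosen by $e_i$ and $e_j$. Let $\te_\ell(k)$ be $1$ for $k\ge\ell$ and $0$ for $k<\ell$. A step $e_i$ at length $\ell$ shifts the other labels at $i$ by $2\te_\ell$ and the labels at $j$ by $-\te_\ell$, and symmetrically for $e_j$. To compare two composites, it suffices to check that they make steps at the same vertices and lengths, choose the same strings, and leave those strings in the same state. A string of length zero is understood to be deleted.

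\emph{Case $a=b=1$.} Either order deletes $A$ and $B$, and the traces are those of row~2. The remaining labels at $j$ have grown by $1$, so now $\ep_j<t$ and $l=2$.

\emph{Case $a=b>1$.} The operator $e_i$ turns $A$ into $(a-1,1-s)$ and $B$ into $(a,-t-1)$. Then $e_j$ turns $B$ into $(a-1,-t)$, and all other labels at $j$ are greater than $-t$. A second $e_j$ turns $B$ into $(a-2,1-t)$ and $A$ into $(a-1,-s)$. The other labels at $i$ have been shifted by $\te_a-\te_{a-1}$. They are at least $-s$, and greater than $-s$ on strings shorter than $a-1$. So $e_i$ turns $A$ into $(a-2,1-s)$. Thus $l=4$. The outcome is symmetric in $i$ and $j$, which proves row~4.

\emph{Case $a<b$.} The operator $e_i$ turns $A$ into $(a-1,1-s)$ and $B$ into $(b,-t-1)$. Then $e_j$ turns $B$ into $(b-1,-t)$. The other labels at $j$ have been shifted by $2\te_b-\te_a$. They are at least $-t$, with equality possible only for lengths in $[a,b-1]$. A second $e_j$ therefore chooses a string $D$, possibly equal to $B$, with label $-t$ and length $d\in[a,b-1]$. After these three steps $A$ is still $(a-1,1-s)$. The other labels at $i$ have been shifted by $2\te_a-\te_b-\te_d$, which is positive on $[a,b-1]$ and zero elsewhere. Hence $l=4$ if $R_i$ contains a string with label $-s$ and length at least $b$, and $l=3$ otherwise.

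Suppose $l=3$, and start with $e_j$ instead. It turns $B$ into $(b-1,1-t)$ and creates no label below $-s$ at $i$. So $e_i$ chooses $A$, and turns $B$ into $(b-1,-t)$. This proves row~3.

Suppose $l=4$, and let $C=(c,-s)$ be a shortest string of $R_i$ with this label and $c\ge b$. The fourth step of the trace $i_sj_{t+1}j_ti_s$ chooses $C$. The final states are
\begin{gather*}
A=(a-1,1-s),\qquad C=(c-1,1-s),\qquad D=(d-1,1-t),\\
B=(b-1,2-t)\quad\text{if }B\ne D.
\end{gather*}
Now start with $e_j$. It turns $B$ into $(b-1,1-t)$ and $C$ into $(c,-s-1)$. Then $e_i$ turns $C$ into $(c-1,-s)$. The other labels at $i$ have been shifted by $2\te_c-\te_b$ and are at least $-s$. As $c-1\ge a$, a second $e_i$ chooses $A$. It turns $C$ into $(c-1,2-s)$ and $B$ into $(b-1,-t)$. The other labels at $j$ have been shifted by $2\te_b-\te_c-\te_a$. This shift is nonnegative on lengths at least $b$, and equals $2\te_b-\te_a$ on smaller lengths. So $e_j$ chooses the same string $D$ as before, and we reach the same final states. This proves row~4.

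\emph{Case $a>b$.} Exchanging $i$ and $j$ in the previous case gives either the two traces of row~1, and then $l=1$, or the two traces of row~4, and then $l=4$.
\end{proof}

\begin{prp}\label{prp:sim}
Assume that $\Ga$ has no multiple edges. If $R\sim R'$ and $s>\ep_i(R)$, then $f_{i,s}R\sim f_{i,s}R'$.
\end{prp}

\begin{proof}
We use induction on the height of $|R|$. Let $X=f_{i,s}R$ and $X'=f_{i,s}R'$. Their traces beginning with $i_s$ agree. Fix $j\ne i$.

We first show that $\ep_j(X)=\ep_j(X')$. If $c_{ij}=0$ or $\ep_j(R)=0$, then $\ep_j(X)=\ep_j(R)$. Otherwise let $b$ be the length chosen by $e_j$ in $R$, and $\ell$ the length chosen by $e_i$ in $X$. The labels in $X_j$ are those of $R_j$ shifted by $\te_\ell$. So $\ep_j(X)$ equals $\ep_j(R)$ if $b<\ell$, and $\ep_j(R)-1$ otherwise. By Lemma~\ref{lmm:f}, $b<\ell$ means that $R_i$ contains a string with label $1-s$ and length at least $b$. This is equivalent to $\ep_i(e_jR)=s$. Hence $\ep_j(X)$ depends only on $s$ and the traces of $R$, as required.

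Suppose that $t=\ep_j(X)>0$. If $c_{ij}=-1$, the number $l$ of Lemma~\ref{lmm:local} is the same for $X$ and $X'$, since it is read off from the traces beginning with $i_s$. Thus, whether $c_{ij}$ is $0$ or $-1$, there are words $w,w'$ such that both $i_sw$ and $j_tw'$ lead from $X$ to a configuration $Y$, and from $X'$ to a configuration $Y'$. As $w$ leads from $R$ to $Y$ and from $R'$ to $Y'$, we have $Y\sim Y'$. Now $e_jX$ and $e_jX'$ are obtained from $Y$ and $Y'$ by the same operators $f_{\bullet,\bullet}$, prescribed by $w'$. On the side of $Y$, each of them is applied to a configuration of smaller height than $R$. By induction $e_jX\sim e_jX'$. Therefore $X\sim X'$.
\end{proof}

We pass to general quivers by folding, as in \cite{SS2}. A \emph{covering} of $\Ga$ is a quiver $\tilde\Ga$ without loops on the set $I\times H$, where $H$ is a finite abelian group, whose Cartan matrix $\tilde c$ is invariant under translations by $H$ and satisfies
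\[
\sum_{h'\in H}\tilde c_{(i,h),(j,h')}=c_{ij}.
\]
The \emph{lift} of $R$ is given by $\tilde R_{(i,h)}=R_i$. If $c_{ii}=2$, no two vertices over $i$ are joined, and
\begin{equation}\label{eq:lift}
\widetilde{e_iR}=\prod_{h\in H}e_{(i,h)}\tilde R,\qquad
\widetilde{f_{i,s}R}=\prod_{h\in H}f_{(i,h),s}\tilde R.
\end{equation}

\begin{thr}\label{thr:factor}
Let $\Ga$ be any quiver without loops.
\begin{enumerate}
\item All maximal sequences of operators $e_i$ applied to $R$ end in the same reduced configuration $N(R)$.
\item There is a unique burnable configuration $\beta(R)$ with $\beta(R)\sim R$.
\item The map $R\mapsto(N(R),\beta(R))$ is a bijection from the set of all configurations to the set of pairs $(S,C)$ with $S$ reduced and $C$ burnable. Under this bijection
\[
\ep(R)=\ep(C),\qquad |R|=|S|+|C|,\qquad \deg R=\deg S+\deg C.
\]
\end{enumerate}
\end{thr}

\begin{proof}
Choose a covering without multiple edges. For instance, order $I$, take $H$ cyclic of large order, and for $i<j$ join $(i,h)$ to $(j,h+k)$ for $0\le k<-c_{ij}$.

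Every $e_i$ lowers the height. So (1) holds for $\tilde\Ga$ by Lemma~\ref{lmm:local} and Newman's diamond lemma. By \eqref{eq:lift}, a maximal sequence for $R$ lifts to a maximal sequence for $\tilde R$. This gives (1) for $\Ga$.

Choose a maximal trace of $R$, and write accordingly $R=f_{i_1,s_1}\cdots f_{i_k,s_k}N(R)$. Let $S'$ be any reduced configuration. By Proposition~\ref{prp:sim} and \eqref{eq:lift}, applied step by step, the configuration $R'=f_{i_1,s_1}\cdots f_{i_k,s_k}S'$ is defined and its lift is equivalent to $\tilde R$. By \eqref{eq:lift} again, $R'\sim R$. Conversely, a configuration equivalent to $R$ has the chosen word as a maximal trace, so it is determined by its image under $N$. Thus every equivalence class contains exactly one configuration over each reduced $S'$. This proves (2) and the bijectivity in (3). The formulas follow from Lemma~\ref{lmm:f}, since the increments \eqref{eq:deg} along a common trace of two equivalent configurations agree.
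\end{proof}

In particular, $\cB$ is stable under all $e_i$ and all $f_{i,s}$.

\section{Betti numbers of quiver varieties}\label{sec:betti}

Write $x^\al=e^{-\al}$. Define $r(\pi,q)\in\QQ(q)[\![x_i\mid i\in I]\!]$ by
\[
r(\pi,q^{-1})=\sum_\tau x^{|\tau|}\prod_{k\ge1}q^{T(\tau_k)-(\pi_k,\tau_k)}[\infty,\tau_k-\tau_{k+1}].
\]
Hausel's formula (\cite[Theorem 5]{Hau}; in this form \cite[Section 6]{Moz}) holds for every finite quiver, with or without loops. It states that
\begin{equation}\label{eq:hausel}
\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\cM(\al,\nu),q)\,x^\al=\frac{r(\nu,q)}{r(0,q)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thr:2}]
The series $\prod_{k=1}^m(1-q^k)^{-1}$ counts multisets of $m$ nonnegative integers by their sum. Hence, after expanding the coefficients in $\QQ(\!(q^{-1})\!)$,
\[
r(\nu,q)=\sum_{\ep(R)\le\nu}q^{\deg R}x^{|R|}.
\]
For $\nu=0$ the sum runs over the reduced configurations. Theorem~\ref{thr:factor} now gives
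\[
r(\nu,q)=r(0,q)\sum_{C\in\cB,\ \ep(C)\le\nu}q^{\deg C}x^{|C|}.
\]
The coefficient of $x^\al$ in the last sum is a polynomial, because the labels are bounded below and $\deg C\ge0$. Compare with \eqref{eq:hausel}.
\end{proof}

By Nakajima's theorem \cite[Section 10]{Nak98}, the middle cohomology $H_c^{2d(\al,\la)}(\cM(\al,\la),\mathbb C)$ has the same dimension as $L(\la)_{\la-\al}$. Setting $q=0$ in Theorem~\ref{thr:2}, we obtain
\begin{equation}\label{eq:char}
\ch L(\la)=\sum_{C\in\cB_0,\ \ep(C)\le\la}e^{\la-|C|},\qquad\la\in P_+.
\end{equation}

Let $a_\al(q)$ be the Kac polynomial, which counts absolutely indecomposable representations of $\Ga$ of dimension $\al$ over $\mathbb F_q$. Let $\Exp$ be the plethystic exponential.

\begin{crl}\label{crl:kac}
With coefficients expanded in $\QQ(\!(q)\!)$, we have
\[
\sum_{C\in\cB}q^{\deg C}x^{|C|}=\frac1{r(0,q)}=\Exp\Big(\frac1{1-q}\sum_{\al>0}a_\al(q)x^\al\Big).
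\]
\end{crl}

\begin{proof}
As all $\nu_i$ tend to infinity, $r(\nu,q)$ tends to $1$ coefficientwise in $\QQ(\!(q)\!)$. This gives the first equality. The second is Hua's formula \cite{Hua}, in the form of \cite[Section 6]{Moz}.
\end{proof}

\begin{rmr}
The polynomial in Theorem~\ref{thr:2} is the Kac polynomial of the framed quiver for the dimension vector $(\al,1)$; see \cite{CBV} and \cite[Section 6]{Moz}. So the theorem is a positive rule for every Kac polynomial whose dimension vector has an entry equal to $1$. For general dimension vectors, where positivity is due to \cite{HLR}, we obtain only Corollary~\ref{crl:kac} and not a rule for the individual $a_\al$.
\end{rmr}

\begin{exm}
Take two vertices joined by $c\ge2$ edges, $(\nu_1,\nu_2)=(1,0)$ and $\al=2\al_1+\al_2$. If $R_1$ is a single string of length two, the algorithm stops after at most one step. So a burnable configuration has $R_1=\{(1,-1),(1,u)\}$ and $R_2=\{(1,w)\}$, and it must burn in the order $e_1,e_2,e_1$. This happens exactly for $-1\le u\le c-3$ and $0\le w\le c-1$. The degree is $2c-4-u-w$, so
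\[
q^{-d(\al,\nu)}P(\cM(\al,\nu),q)=\frac{(1-q^{c-1})(1-q^c)}{(1-q)^2}.
\]
The colabels are nonnegative exactly when $u\le c-4$. Hence
\[
m^\circ(\nu,\nu-\al,q^{-1})=q\,\frac{(1-q^{c-2})(1-q^c)}{(1-q)^2}.
\]
\end{exm}

\section{Labels and colabels}\label{sec:colabels}

In this section we fix a sequence $\pi$ as in the introduction. General $\pi$ is needed only for Theorem~\ref{thr:3}; elsewhere $\pi=0$. For a configuration $R$ of shape $\tau$, put
\[
p_i(k)=\sum_{l\le k}(\pi_l-\tau_l,\al_i),\qquad \wt R=|\pi|-|R|.
\]
The colabel of $(k,u)\in R_i$ is now $p_i(k)-u$. The operator $e_i$ preserves the colabels of all strings other than the chosen one.

Let $R^*$ be obtained from $R$ by exchanging labels and colabels. Put $\ep_i^*(R)=\ep_i(R^*)$ and $f_i^*R=(f_i(R^*))^*$. By Abel summation, all labels and colabels of $R$ add up to $\sum_k(\pi_k-\tau_k,\tau_k)$. Therefore
\begin{equation}\label{eq:degstar}
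-\deg R^*=\deg R+\sum_k(\pi_k,\tau_k).
\end{equation}

Fix $i$ and abbreviate $\ep=\ep_i(R)$, $\ep^*=\ep_i^*(R)$. Define
\[
h(k)=p_i(k)+\ep+\ep^*\quad(k\ge0),\qquad \kappa_i(R)=\ep+\ep^*+(\wt R,\al_i).
\]
Then $h(k)=\kappa_i(R)$ for large $k$. For $k\ge1$,
\begin{equation}\label{eq:concave}
h(k-1)+h(k+1)-2h(k)=2\mu_k-\sigma_k,
\end{equation}
where $\mu_k$ is the number of strings of length $k$ in $R_i$, and
\[
\sigma_k=(\pi_k-\pi_{k+1},\al_i)+\sum_{j\ne i}|c_{ij}|\,(\tau_k^j-\tau_{k+1}^j)\ge0.
\]
If a string of $R_i$ has length $k$, label $u$ and colabel $v$, then $h(k)=(u+\ep)+(v+\ep^*)$ is a sum of two nonnegative integers. Call the string \emph{low} if $u=-\ep$ and \emph{high} if $v=-\ep^*$.

When $\ep>0$, the operator $e_i$ shortens a shortest low string $A$, whose length we denote by $a$. The operator $f_i^*$ lengthens a longest high string $B$, whose length we denote by $b$. If there is no high string, it creates a new string, and we put $b=0$. It gives $B$ the colabel $-\ep^*-1$ and preserves all other labels. A direct computation shows that
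\begin{equation}\label{eq:new}
\begin{aligned}
&\text{the colabel of $A$ in $e_iR$ is }h(a-1)-1-\ep^*\quad(\text{if }a>1),\\
&\text{the label of $B$ in $f_i^*R$ is }h(b+1)-1-\ep.
\end{aligned}
\end{equation}

The next three lemmas are versions of the Kashiwara--Saito conditions \cite{KS}. For $\pi=0$ and configurations in $\cB_0$ they are essentially those of \cite[Section 4]{SS3}. We need them for all configurations, so we give proofs.

\begin{lmm}\label{lmm:h}
\begin{enumerate}
\item We have $h(k)\ge0$ for all $k$. In particular $\kappa_i(R)\ge0$.
\item If $\ep>0$, then $h(k)\ge1$ for $k<a$.
\item If $\kappa_i(R)>0$, then $h(k)\ge1$ for $k>b$. If $\kappa_i(R)=0$, then $h(k)=0$ for $k\ge b$, and $\mu_k=\sigma_k=0$ for $k>b$.
\end{enumerate}
\end{lmm}

\begin{proof}
Suppose that the minimum of $h$ is negative, and let $k$ be the first point where it is attained. Then $k>0$ and $\mu_k=0$, which contradicts \eqref{eq:concave}. This proves (1).

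Suppose that $h$ has its first zero at $k<a$. Then $k>0$, since $h(0)\ge\ep$. Also $\mu_k=0$, since a string of length $k$ would be low. Again this contradicts \eqref{eq:concave}, and (2) follows.

If $h(k)=0$ and $k>b$, then $\mu_k=0$, since a string of length $k$ would be high. By \eqref{eq:concave}, $h(k\pm1)=0$ and $\sigma_k=0$. Repeating this argument gives (3).
\end{proof}

Let us verify \eqref{eq:mRC}. If $\ep(R)\le\nu$ and $\ep^*(R)=0$, then $\nu_i+p_i(k)\ge0$ for all $i$ and $k$, by Lemma~\ref{lmm:h}(1). For a given shape with this property, the labels of the strings of length $k$ in $R_i$ form an arbitrary multiset in $[-\nu_i,p_i(k)]$. Such multisets are counted by a $q$-binomial coefficient. For $\pi=0$ this gives \eqref{eq:mRC}. For $\nu=0$ and general $\pi$, using \eqref{eq:degstar} and the involution $S\mapsto S^*$, it gives
\begin{equation}\label{eq:mpi}
m(\pi,\la,q)=\sum_Sq^{\deg S^*}=\sum_Sq^{\deg S},
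\end{equation}
where $S$ runs over the configurations with $\ep(S)=\ep^*(S)=0$ and $\wt S=\la$.

\begin{lmm}\label{lmm:jump}
\begin{enumerate}
\item If $\kappa_i(R)=0$, then $f_i^*R=f_iR$.
\item If $\ep_i(R)>0$, then $\ep_i^*(e_iR)\le\ep_i^*(R)$. If the inequality is strict, then $\kappa_i(R)=\kappa_i(e_iR)=0$ and $R=f_i^*e_iR$.
\item We have $\ep_i(f_i^*R)\ge\ep_i(R)$, with equality if $\kappa_i(R)>0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) By Lemma~\ref{lmm:h}(3), there are no strings longer than $b$ at $i$ or at its neighbours, and $B$ is low if $b>0$. So $f_i$ lengthens or creates the same string as $f_i^*$ and changes no other label. By \eqref{eq:new}, both operators give this string the label $-\ep-1$.

(2) The inequality follows from \eqref{eq:new} and Lemma~\ref{lmm:h}(2). Suppose that it is strict. Then $\ep^*>0$ and $A$ is the only high string. So $b=a$, $h(a)=0$ and $\mu_a=1$. Moreover $h(a-1)\ge2$: this follows from \eqref{eq:new} if $a>1$, and from $h(0)=\ep+\ep^*$ if $a=1$. Now \eqref{eq:concave} gives $h(a+1)=0$, so $\kappa_i(R)=0$ by Lemma~\ref{lmm:h}(3). Under $e_i$, the number $(\wt R,\al_i)$ grows by $2$, while both $\ep_i$ and $\ep_i^*$ drop. As $\kappa_i(e_iR)\ge0$, both drop by exactly $1$ and $\kappa_i(e_iR)=0$. Hence $R=f_ie_iR=f_i^*e_iR$.

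(3) Apply (2) to $f_i(R^*)$.
\end{proof}

\begin{lmm}\label{lmm:commute}
Let $\ep_j(R)>0$, and assume that $j\ne i$ or $\kappa_i(R)>0$. Then $\ep_j(f_i^*R)=\ep_j(R)$ and $e_jf_i^*R=f_i^*e_jR$.
\end{lmm}

\begin{proof}
Suppose that the two operators choose different strings, and that each can make the same choice after the other has been applied. Then the two composites agree. Indeed, they have the same shape, the same label on the shortened string, the same colabel on the lengthened string, and the same labels on all other strings. This settles the case $j\ne i$, since $f_i^*$ preserves the labels in $R_j$ and $e_j$ preserves the colabels in $R_i$.

Let $j=i$. By Lemma~\ref{lmm:jump}, $f_i^*$ preserves $\ep$ and $e_i$ preserves $\ep^*$. By \eqref{eq:new}, the argument above applies except in the following two cases.

\emph{The strings $A$ and $B$ cannot be chosen distinct.} Then $a=b$, $h(a)=0$ and $\mu_a=1$. By Lemma~\ref{lmm:h} and \eqref{eq:concave}, $h(a\pm1)=1$ and $\sigma_a=0$. So $f_i^*$ makes $A$ a shortest low string, of length $a+1$, and $e_i$ returns it to length $a$ with label $1-\ep$. In the other order, $e_i$ makes $A$ a longest high string, of length $a-1$; if $a=1$, it deletes $A$ and leaves no high string. Then $f_i^*$ restores the length $a$, with colabel $-\ep^*-1$ and hence with label $1-\ep$. The other labels are shifted by multiples of $\te_{a+1}$ in the first composite and by the same multiples of $\te_a$ in the second. These shifts agree, as no other string at $i$ or at its neighbours has length $a$.

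\emph{We have $b+1<a$, and $h(b+1)=1$ or $h(a-1)=1$.} By Lemma~\ref{lmm:h}, $h\ge1$ on $[b,a]$. A string of $R_i$ of length $k$ with $b<k<a$ is neither low nor high, which forces $h(k)\ge2$. So \eqref{eq:concave} shows, step by step, that $h=1$ on $[b,a]$ and that $\mu_k=\sigma_k=0$ for $b<k<a$. The composite $e_if_i^*$ lengthens $B$ and shortens it again, and the composite $f_i^*e_i$ shortens $A$ and lengthens it again. In both results $A$ has label $2-\ep$, and $B$, if $b>0$, has label $1-\ep$. The other labels are shifted by multiples of $\te_{b+1}$ and of $\te_a$ respectively. These shifts agree, as no string at $i$ or at its neighbours has length strictly between $b$ and $a$.
\end{proof}

Denote by $\ep_i^0$ the function $\ep_i^*$ formed with $\pi=0$.

\begin{prp}\label{prp:tensor}
If $S=N(R)$ and $C=\beta(R)$, then
\[
\ep_i^*(R)=\max\{\ep_i^*(S),\ \ep_i^0(C)-(\wt S,\al_i)\}.
\]
\end{prp}

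\begin{proof}
The operators $e_j$ with $j\ne i$ preserve $\ep_i^*$. If $\ep_i(R)>0$, then Lemma~\ref{lmm:jump}(2) and the inequality $\kappa_i(R)\ge0$ give
\[
\ep_i^*(R)=\max\{\ep_i^*(e_iR),\ -\ep_i(R)-(\wt R,\al_i)\}.
\]
Follow a common maximal trace of $R$ and $C$. Corresponding intermediate configurations $R'$ and $C'$ satisfy $\ep_i(R')=\ep_i(C')$ and $\wt R'=\wt S-|C'|$. Let $z$ be the maximum of $(|C'|,\al_i)-\ep_i(C')$ over those $C'$ to which $e_i$ is applied, with $z=-\infty$ if there are none. Then
\[
\ep_i^*(R)=\max\{\ep_i^*(S),\ z-(\wt S,\al_i)\},\qquad \ep_i^0(C)=\max\{0,z\}.
\]
It remains to note that $\ep_i^*(S)\ge-(\wt S,\al_i)$, because $\kappa_i(S)\ge0$.
\end{proof}

\begin{prp}\label{prp:closed}
Let $\pi=0$ and $R\in\cB$. Then $f_i^*R\in\cB$. If $\ep_i^*(R)>0$, then $R=f_i^*R'$ for some $R'\in\cB$.
\end{prp}

\begin{proof}
Both assertions are proved by induction on the height of $|R|$. If $\kappa_i(R)=0$, then $f_i^*R=f_iR\in\cB$. Otherwise $R\ne\emptyset$, so some $e_jR$ is defined, and $e_jf_i^*R=f_i^*e_jR\in\cB$ by Lemma~\ref{lmm:commute}. Hence $f_i^*R\in\cB$.

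Let $\ep_i^*(R)>0$. Then $R\ne\emptyset$, and we can choose $j$ with $s=\ep_j(R)>0$. If $\ep_i^*(e_jR)\ne\ep_i^*(R)$, then $j=i$ and $R=f_i^*e_iR$ by Lemma~\ref{lmm:jump}(2). Otherwise $e_jR=f_i^*X$ with $X\in\cB$, by induction. We have $\ep_j(X)\le\ep_j(e_jR)<s$, so $R'=f_{j,s}X\in\cB$ is defined. If $j=i$, then
\[
\ep_i(R')=\ep_i(R),\qquad \ep_i^*(R')\ge\ep_i^*(X)=\ep_i^*(R)-1,\qquad |R'|=|R|-\al_i,
\]
and so $\kappa_i(R')\ge\kappa_i(R)+1>0$. Thus Lemma~\ref{lmm:commute} applies to $R'$ in either case. It gives $\ep_j(f_i^*R')=s$ and $e_jf_i^*R'=f_i^*X=e_jR$. By Lemma~\ref{lmm:f}, $f_i^*R'=R$.
\end{proof}

\section{The fermionic formula}\label{sec:lusztig}

Let $\pi=0$, and let $\cB^\circ$ be the set of burnable configurations with $\ep^*=0$.

\begin{prp}\label{prp:star}
The map $R\mapsto(S,C)=(N(R^*)^*,\beta(R^*))$ is a bijection $\cB\to\cB^\circ\times\cB_0$. It satisfies $|R|=|S|+|C|$, $\deg R=\deg S$, and
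\[
\ep_i^*(R)=\ep_i(C),\qquad \ep_i(R)=\max\{\ep_i(S),\ \ep_i^*(C)+(|S|,\al_i)\}.
\]
Moreover, $\cB_0$ is stable under $*$.
\end{prp}

\begin{proof}
By Theorem~\ref{thr:factor}, the map is a bijection from all configurations to the pairs with $\ep^*(S)=0$ and $C\in\cB$. By \eqref{eq:degstar}, $\deg R=\deg S-\deg C$. The formulas for $|R|$, $\ep_i^*(R)$ and $\ep_i(R)$ come from Theorem~\ref{thr:factor} and Proposition~\ref{prp:tensor}, applied to $R^*$.

The condition $C\in\cB_0$ means that $R^*$ is obtained from $S^*$ by operators $f_i$, that is, $R$ is obtained from $S$ by operators $f_i^*$. By Proposition~\ref{prp:closed}, $R$ is burnable if and only if this condition holds and $S$ is burnable. Finally, for $S=\emptyset$ we have $R=C^*$. So $C^*$ is burnable, and of degree zero, for every $C\in\cB_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:1}]
Let $R\in\cB$ correspond to $(S,C)$ under Proposition~\ref{prp:star}, and put $\la=\nu-|S|$. Then $\ep(R)\le\nu$ if and only if $\ep(S)\le\nu$ and $\ep(C^*)\le\la$. The first of these two conditions says that $S\in\RC(\nu,\la)$, and it implies $\la_i\ge\kappa_i(S)\ge0$. Since $*$ permutes $\cB_0$, Theorem~\ref{thr:2} gives
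\[
\chi(\nu,q)=\sum_{\la\in P_+}\ \sum_{S\in\RC(\nu,\la)\cap\cB}q^{\deg S}\sum_{C\in\cB_0,\ \ep(C)\le\la}e^{\la-|C|}.
\]
By \eqref{eq:char}, the innermost sum is $\ch L(\la)$.
\end{proof}

\begin{crl}\label{crl:dynkin}
If every component of $\Ga$ is of type ADE, then $m^\circ=m$ and \eqref{eq:lusztig} holds. Otherwise \eqref{eq:lusztig} fails for every $\nu\in P_+$.
\end{crl}

\begin{proof}
Let $\ep^*(R)=0$, and let $\tau$ be the shape of $S=N(R)$. Then $\ep(S)=\ep^*(S)=0$, so Lemma~\ref{lmm:h}(1) gives $(\tau_1,\al_i)\le0$ for all $i$. If $T$ is positive definite, it follows that $\tau_1=0$, and $R$ is burnable.

If $T$ is not positive definite, there is a nonzero $\al\in Q_+$ with $(\al,\al_i)\le0$ for all $i$ \cite[Theorem 4.3]{Kac}. The configuration with $\al^i$ strings $(1,0)$ at each vertex $i$ lies in $\RC(\nu,\nu-\al)$ and is not burnable. So $m^\circ(\nu,\nu-\al,q)\ne m(\nu,\nu-\al,q)$.
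\end{proof}

Now let $\Ga$ be of affine type, with minimal positive imaginary root $\delta$. A \emph{block} of length $k$ consists of $\delta^i$ strings of length $k$ at each vertex $i$. It is \emph{null} if all its colabels are zero. Adding a block to a configuration does not change the numbers $p_i(k)$. We write $R\sqcup D$ for the union of $R$ with a collection $D$ of blocks having prescribed colabels.

\begin{lmm}\label{lmm:affine}
Let $\Ga$ be affine and $\ep^*(R)=0$.
\begin{enumerate}
\item If all colabels of $D$ are nonpositive, then $R\sqcup D\sim R$ and $N(R\sqcup D)=N(R)\sqcup D$.
\item The configuration $R$ is burnable if and only if it contains no null block.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) A string of $D$ of length $k$ at $i$ has label at least $p_i(k)=h(k)-\ep_i(R)$. By Lemma~\ref{lmm:h}, this is at least $-\ep_i(R)$, and it is strictly greater if $\ep_i(R)>0$ and $k<a$. Hence $\ep_i(R\sqcup D)=\ep_i(R)$ and $e_i(R\sqcup D)=e_iR\sqcup D$. As $\ep^*(e_iR)=0$, we can iterate.

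(2) If $R$ contains a null block, then so does $N(R)$, by (1). For the converse, let $S=N(R)$ and $C=\beta(R)$. Then $\ep(S)=\ep^*(S)=0$, so all $p_i(k)$ are nonnegative for $S$. Since $\sum_i\delta^ip_i(k)=0$, they all vanish. Thus $S$ is a union of null blocks. Proposition~\ref{prp:tensor} gives $\ep^*(C)=0$. By (1) and Theorem~\ref{thr:factor}, $R=C\sqcup S$. So $R$ contains a null block unless $S=\emptyset$.
\end{proof}

\begin{crl}\label{crl:affine}
For $\Ga$ affine, we have
\[
m^\circ(\nu,\la,q^{-1})=\sum_\tau\prod_{k\ge1}q^{T(\tau_k)}
\big([\omega_k,\tau_k-\tau_{k+1}]-[\omega_k,\tau_k-\tau_{k+1}-\delta]\big).
\]
Here $\omega_k=\nu-\tau_1-\dots-\tau_k$, the sum is over the $\tau$ with $|\tau|=\nu-\la$ and all $\omega_k\in P_+$, and $[\omega,\al]=0$ for $\al\notin Q_+$. Every factor has nonnegative coefficients.
\end{crl}

\begin{proof}
By \eqref{eq:degstar}, $\deg R$ equals $\sum T(\tau_k)$ plus the sum of the colabels. For strings of length $k$ at $i$, the colabels range over $[0,(\omega_k,\al_i)]$. The subtracted term counts the choices containing a null block of length $k$.
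\end{proof}

We return to an arbitrary quiver without loops.

\begin{proof}[Proof of Theorem~\ref{thr:3}]
We first check that
\begin{equation}\label{eq:moz}
\sum_{\mu\in P}n(\pi,\mu,q)\,x^{|\pi|-\mu}=r(\pi,q^{-1})\,r(0,q).
\end{equation}
For $\pi=(\nu,0,\dots)$ this is the main identity of \cite[Section 7]{Moz}. As noted there, the $q$-binomial theorem gives
\[
[\omega,\al]=\sum_{\al'+\al''=\al}[\infty,\al']\ q^{(\omega,\al'')}\,\overline{[\infty,\al'']},
\]
where the bar replaces $q$ by $q^{-1}$. Inserting this in \eqref{eq:n}, we get a sum over pairs of multipartitions $\xi,\eta$ with $\tau=\xi+\eta$. By Abel summation, the exponent of $q$ is
\[
\sum_k\big(T(\tau_k)-(\pi_k,\tau_k)+(\pi_k-\tau_k,\eta_k)\big)
=\sum_k\big(T(\xi_k)-(\pi_k,\xi_k)\big)-\sum_kT(\eta_k).
\]
So the sum factors, and \eqref{eq:moz} follows.

From now on we expand in $\QQ(\!(q^{-1})\!)$. Put $Y=\sum_{S\in\cB^\circ}q^{-\deg S}x^{|S|}$. By Proposition~\ref{prp:star} and \eqref{eq:char},
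\begin{equation}\label{eq:Y}
\sum_{C\in\cB,\ \ep^0(C)\le\la}q^{-\deg C}x^{|C|}=Y\,e^{-\la}\ch L(\la),\qquad\la\in P_+.
\end{equation}
Let all $\la_i$ tend to infinity. Corollary~\ref{crl:kac} then gives $Y\ch M(0)=1/r(0,q^{-1})$.

Now form the colabels with respect to $\pi$. By \eqref{eq:degstar},
\[
r(\pi,q)=\sum_{\ep(R)=0}q^{-\deg R^*}x^{|R|}=\sum_{\ep^*(R)=0}q^{-\deg R}x^{|R|}.
\]
Let $S=N(R)$ and $C=\beta(R)$. By Proposition~\ref{prp:tensor}, $\ep^*(R)=0$ if and only if $\ep^*(S)=0$ and $\ep^0(C)\le\wt S$. Using \eqref{eq:mpi} and \eqref{eq:Y}, we obtain
\[
e^{|\pi|}\,r(\pi,q)=Y\sum_{\la\in P_+}m(\pi,\la,q^{-1})\ch L(\la).
\]
Multiply by $Y^{-1}=r(0,q^{-1})\ch M(0)$ and use \eqref{eq:moz}. This gives the first assertion, with $q^{-1}$ in place of $q$. The second follows from the Weyl--Kac formula $\ch L(\la)=\sum_w(-1)^{l(w)}\ch M(w(\la+\rho)-\rho)$.
\end{proof}

\section{Quivers with loops}\label{sec:loops}

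Let $\Ga$ have $g_i$ loops at the vertex $i$, so that $c_{ii}=2-2g_i$. A framing is a vector $\nu\in\ZZ_{\ge0}^I$, and $(\nu,\al)=\sum\nu_i\al^i$. Configurations, colabels and degrees are defined as in the introduction.

At a vertex without loops, the burning move is $e_i$. At a vertex with loops, the move is to \emph{delete any string with a negative label, preserving the colabels of all other strings}. Thus deleting a string of length $k$ from $R_i$ adds $c_{ij}\min\{k,l\}\le0$ to the label of every other string of length $l$ in $R_j$. A configuration is burnable if some sequence of moves makes it empty.

Let $\Ga'$ be the full subquiver on the vertices without loops. For a dominant weight $\la$ of its Kac--Moody algebra, let $\chi'_\la=e^{-\la}\ch L(\la)$. This is a power series in the $x_i$ which depends only on the numbers $\la_i$.

\begin{thr}\label{thr:loops}
For every finite quiver, the result of burning does not depend on the order of the moves, and Theorem~\ref{thr:2} holds. Moreover,
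\[
\sum_{\al\in Q_+}q^{-d(\al,\nu)}P(\cM(\al,\nu),q)\,x^\al=\sum_Sq^{\deg S}x^{|S|}\,\chi'_{\nu-|S|},
\]
where $S$ runs over the burnable configurations with $\ep(S)\le\nu$ and $\ep^*(S)=0$.
\end{thr}

\begin{proof}
Let $H=(\ZZ/2)^2$, with generators $h_1,h_2$. Define a covering $\tilde\Ga$ as follows. For $i\ne j$, join $(i,h)$ to $(j,h)$ by $-c_{ij}$ edges. If $g_i>0$, join $(i,h)$ to $(i,h+h_1)$ by two edges and to $(i,h+h_2)$ by $2g_i-2$ edges. Lifting preserves labels and colabels, and multiplies degrees by $4$.

We claim that a move on $R$ does not change $N(\tilde R)$. At a vertex without loops this follows from \eqref{eq:lift}. Let $g_i>0$. For a collection $D$ of strings of $R_i$, put
\[
\Phi(D)=\Big\{(l,u)\in R_i\ \Big|\ u<(2g_i-2)\sum_{(k,u')\in D}\min\{k,l\}\Big\}.
\]
The map $\Phi$ is monotone. Deleting strings at $i$ for as long as possible, in any order, removes exactly its least fixed point. Let $R''$ be the result. It is unchanged if we first make one move at $i$, so it suffices to show that the operators of $\tilde\Ga$ lead from $\tilde R$ to $\tilde R''$.

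Consider the Kronecker quiver with the same strings at both vertices. All $p_i(k)$ vanish, so colabels are the negatives of labels. The strings with negative labels form a configuration with positive colabels, which is burnable by Lemma~\ref{lmm:affine}(2). The remaining strings form blocks with nonpositive colabels. By Lemma~\ref{lmm:affine}(1), burning deletes exactly the strings with negative labels and never chooses the others.

The four vertices over $i$ form two Kronecker pairs, and the operators at a pair depend only on the strings at that pair. Burn the two pairs alternately. After successive rounds, the collections deleted from the pair just burnt are $\Phi(\emptyset),\Phi^2(\emptyset),\dots$. So eventually the least fixed point of $\Phi$ has been deleted from both pairs. All surviving strings have kept their colabels, and we have reached $\tilde R''$. This proves the claim.

It follows that every maximal sequence of moves ends in the configuration whose lift is $N(\tilde R)$. In particular, $R$ is burnable if and only if $\tilde R$ is. The bijections of Theorem~\ref{thr:factor} and Proposition~\ref{prp:star} for $\tilde\Ga$ are canonical, hence $H$-equivariant. They restrict to the $H$-invariant configurations, which are the lifts. So both bijections, with their formulas for $\ep$, size and degree, hold for $\Ga$. Since \eqref{eq:hausel} allows loops, the proof of Theorem~\ref{thr:2} applies without change.

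Finally, $\deg R$ equals $\sum T(\tau_k)$ plus the sum of the colabels. From this one computes that deleting $(k,u)$ at a vertex with loops lowers the degree by $k(g_i-1)-u>0$. Hence a burnable configuration of degree zero has no strings at such vertices, and the sets $\cB_0$ for $\Ga$ and $\Ga'$ coincide. The proof of Theorem~\ref{thr:1}, with \eqref{eq:char} applied to $\Ga'$, now gives the stated formula.
\end{proof}

\begin{exm}
For the Jordan quiver, a deletion changes no label. The configurations counted in Theorem~\ref{thr:2} are therefore those with all labels in $[-\nu,-1]$. Their generating function is $\prod_{k\ge1}\prod_{j=1}^\nu(1-q^jx^k)^{-1}$, the known series for the moduli spaces of framed sheaves on the plane (see \cite{Hau}).
\end{exm}

\end{document}
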